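# Minimum Linear Arrangement Beyond Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum Linear Arrangement (MinLA) has been known since 1976 to be NP-complete in general and polynomial on trees. We settle its complexity on planar graphs and on graphs of bounded treewidth. It is NP-complete on subcubic planar graphs, on series-parallel graphs, and on outerplanar graphs of treedepth four. In contrast, it is polynomial whenever treewidth and degree are both bounded. The algorithm rests on a structural theorem: in such graphs every optimal arrangement has logarithmic cutwidth. For fixed treewidth, the exponent of the running time is optimal up to a logarithmic factor under the Exponential Time Hypothesis (ETH). Finally, we decide in time $2^{O(\sqrt k)}n^{O(1)}$ whether a graph with $m$ edges has an arrangement of cost at most $m+k$. This answers a question of Gutin, Rafiey, Szeider and Yeo.

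## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. An *arrangement* places the vertices at distinct consecutive integers $x(v)$. Its *cost* is $\sum_{uv\in E}|x(u)-x(v)|$. MinLA asks for the minimum cost $\operatorname{ola}(G)$.

### Previous results

MinLA is NP-complete [GJS76]. Bonnet [Bon26] recently proved it NP-hard to approximate within any constant factor on cubic bipartite graphs. His instances have unbounded treewidth.

MinLA is polynomial on trees [GK76, Shi79, Chu84]. It is also polynomial on edge-weighted rooted trees if every vertex must precede its children [AH73]. It is fixed-parameter tractable (FPT) by max leaf number [FHRS16] and by vertex cover number [Lok15].

To my knowledge, its complexity on planar graphs and on graphs of bounded treewidth was open, with or without a degree bound. Eikel, Scheideler and Setzer [ESS14] record the series-parallel case as unsettled and give a $14\Delta^2$-approximation for maximum degree $\Delta$. They also note that the often-cited algorithm for outerplanar graphs [FH88] solves a different problem. For the related cutwidth problem, the corresponding questions were answered in [MS88, TSB05].

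Gutin, Rafiey, Szeider and Yeo [GRSY07] decide whether $\operatorname{ola}(G)\le m+k$ in time $O(m+n+5.88^k)$. They ask for the complexity of deciding whether $\operatorname{ola}(G)\le m+\log^2m$. Finding a faster algorithm is Open Problem 1 in the survey [GM22].

### New results

**Theorem 1.** MinLA is NP-complete on each of the following classes:

- (a) graphs that become a disjoint union of paths after deleting one vertex (these are outerplanar and have pathwidth at most 2);
- (b) planar graphs of maximum degree 3;
- (c) two-terminal series-parallel graphs;
- (d) outerplanar graphs of treedepth at most 4.

Moreover, (e) edge-weighted MinLA is NP-complete on subdivided stars with weights in $\{1,2,3\}$.

In the next two theorems, $G$ has treewidth $w\ge1$ and maximum degree $\Delta$.

**Theorem 2.** In every optimal arrangement of $G$, every gap between consecutive vertices is crossed by $O(\Delta w\log n)$ edges.

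**Theorem 3.** An optimal arrangement of $G$ can be computed in time $n^{O(\Delta w^2)}$.

**Corollary 4 (dichotomy).** Let $\mathcal C$ be a class of graphs of bounded degree that is closed under topological minors. MinLA on $\mathcal C$ is polynomial if $\mathcal C$ has bounded treewidth, and NP-hard otherwise.

Indeed, graphs that exclude a fixed planar minor have bounded treewidth [RS86], and a subcubic minor is also a topological minor. So if the treewidth is unbounded, $\mathcal C$ contains all subcubic planar graphs.

**Theorem 5.** Assume ETH. There is $\gamma>0$ such that, for every sufficiently large $\Delta$, MinLA has no $O(n^{\gamma\Delta/\log\Delta})$-time algorithm on graphs of treewidth at most 2 whose maximum degree and cutwidth are at most $\Delta$. In particular, MinLA is not FPT by cutwidth or by $w+\Delta$.

**Theorem 6.** One can decide whether $\operatorname{ola}(G)\le m+k$, and if so find an optimal arrangement, in time $2^{O(\sqrt k)}n^{O(1)}$. In particular, $\operatorname{ola}(G)\le m+\log^2m$ is decidable in polynomial time.

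### Sources of ideas

The reduction exploits ties in the shortest-job-first rule for two machines [CMM67]. Encoding set balancing by left/right choices also appears in recent work on cutwidth [J+26]. Lemma 9 is a form of Sidney's decomposition [Sid75, FLV19]. The signatures in Section 5 are inspired by typical sequences [BK96] and dealternation [BP17]. Section 6 uses dynamic programming over a small family of cuts, as in [FP13].

## 2. NP-completeness

### 2.1 The source problem

An instance of HALVING is a list of sets $C_1,\dots,C_z$, each of size 2 or 4. The question is whether their elements can be coloured *left* and *right* so that exactly half of each set is left.

We reduce from 3-SAT. First replace each clause $a\vee b\vee c$ by the not-all-equal constraints $(a,b,y)$ and $(\neg y,c,y_0)$. Here $y$ is new for each clause and $y_0$ is common to all clauses. Complementing all variables preserves these constraints, so we may assume $y_0$ is false. The new instance is then equivalent to the formula.

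For a variable with $s$ occurrences, create elements $e_1,\dots,e_{2s}$ and all sets $\{e_i,e_{i+1}\}$. Represent its $i$th occurrence by $e_{2i-1}$ if positive and by $e_{2i}$ if negative. For each constraint, create a set consisting of its three representatives and one new element. This set can be halved exactly when the three representatives do not all have the same colour.

Thus HALVING is NP-hard even when every element lies in at most three sets. The reduction is linear. By the sparsification lemma [IPZ01], ETH therefore implies that, for some $\varepsilon>0$, this case cannot be solved in time $O(2^{\varepsilon z})$.

### 2.2 The basic graph

A *job* is a pair $j=(e,c)$ with $e\in C_c$. Let $N$ be the number of jobs. Let $J_c$ be the set of jobs coming from $C_1,\dots,C_c$, and write $|J_c|=2\nu_c$, with $\nu_0=0$.

Fix integers $g_1,\dots,g_z\ge2$. The *size* of $j=(e,c)$ is $p_j=g_c+\dots+g_z$. For any numbers $q_j$,
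$$\sum_jp_jq_j=\sum_cg_c\sum_{j\in J_c}q_j. \tag{1}$$
Put $B=\sum_cg_c\nu_c(\nu_c+1)$.

Represent job $j$ by a path $P_j$ with $p_j$ vertices and final vertex $u_j$. For each element $e$, concatenate the paths of its jobs in order of increasing size. The resulting path is the *leg* of $e$. Its *last job* is the one with the smallest index $c$.

Add a root $r$. Join it to the first vertex of every leg, and to $u_j$ for every job $j$ that is not last in its leg. Call this graph $G_0$. The root has degree $N$, and $G_0-r$ is a disjoint union of paths.

A solution of the HALVING instance gives a *canonical arrangement*. Put $r$ at 0. On each side, place the jobs of that colour as consecutive blocks, in order of increasing size away from $r$, with each $P_j$ directed outwards.

Every leg is then monotone, so the cost is $\sum_j|x(u_j)|$. This equals $\sum_jp_jq_j$, where $q_j$ is the rank of $j$ on its side, counted from the outside. The jobs of $J_c$ have ranks $1,\dots,\nu_c$ on each side. By (1), the cost is exactly $B$.

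### 2.3 The lower bound

A *placement* is a map $x:V(G_0)\to\mathbb Z$ that is injective on $V(G_0)\setminus\{r\}$. Its cost is defined as for arrangements.

**Lemma 7.** For a no-instance, every placement costs at least $B+\min_cg_c-N$.

*Proof.* If $j$ is not last, let $I_j$ be the smallest interval containing the positions of $r$ and $P_j$. If $j$ is last, let $I_j$ be the smallest interval containing the positions of $r$ and the entire leg. Write $|I_j|$ for its length.

Draw one leg along a line, with $r$ below it. This plane graph has one bounded face for each non-last job $j$, and the boundary of that face contains $r$ and $P_j$. The outer boundary contains $r$ and the entire leg. The boundary walks together traverse each edge twice. A closed walk costs at least twice the length of the interval it spans. Summing over legs gives
$$\operatorname{cost}(x)\ge\sum_j|I_j|. \tag{2}$$

The *depth* of a point is the number of intervals containing it. Among the positions of $P_j$, choose a point $t_j$ of minimum depth, and call this depth $q_j$. Each $I_j$ contains at most $|I_j|+1$ job vertices, so $\sum_j(|I_j|+1)\ge\sum_jp_jq_j$. Define
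$$D_c=\sum_{j\in J_c}q_j-\nu_c(\nu_c+1).$$
By (1) and (2),
$$\operatorname{cost}(x)\ge B-N+\sum_cg_cD_c. \tag{3}$$

Call $j$ *left* if $t_j<x(r)$, and *right* otherwise. We count incidences $t_j\in I_i$ with $j\in J_c$. Each job gives the incidence $t_j\in I_j$. Each pair of jobs on the same side gives another, because the interval of the farther job contains the point of the nearer job. If $J_c$ has $l$ left jobs, we have counted
$$\binom{l+1}2+\binom{2\nu_c-l+1}2=\nu_c(\nu_c+1)+(l-\nu_c)^2 \tag{4}$$
incidences. If some $j\in J_c$ is on the opposite side from the last job $j^*$ of its leg, then $t_j\in I_{j^*}$ is a further incidence. Hence $D_c\ge0$, and $D_c=0$ implies:

> $(*_c)$ Exactly half of $J_c$ is left, and every job of $J_c$ is on the same side as the last job of its leg.

If $(*_c)$ holds for all $c$, then colouring each element by the side of its jobs halves every set. So a no-instance has $D_c\ge1$ for some $c$, and (3) proves the lemma. ∎

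### 2.4 Proof of Theorem 1

Membership in NP is clear. Take $g_c=M:=16N^7$ for all $c$. All graphs below then have polynomial size.

**(a)** Use $G_0$ with threshold $B$, and apply Lemma 7.

**(e)** Delete the edges $ru_j$ from $G_0$, leaving a subdivided star. Give each edge a weight equal to the number of paths from $r$ to the vertices $u_j$ that use it. Each leg has at most three jobs, so the weights lie in $\{1,2,3\}$.

The weighted cost is the sum of the costs of these paths, and the path to $u_j$ costs at least $|I_j|$. Thus (2), and with it Lemma 7, still holds. The canonical arrangement still costs $B$.

**(b)** Draw all legs along a line. Call the $N$ neighbours of $r$ *terminals*, and number them along the line. Replace $r$ by an $N\times N$ grid below the line, and join the top of column $i$ to terminal $i$. Split each grid vertex into two adjacent vertices, one keeping the north and west edges and the other the south and east edges.

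The resulting graph is planar and subcubic. Its rows are disjoint paths. Its columns are disjoint paths starting at the terminals, and each column meets every row.

In a yes-instance, insert the $2N^2$ new vertices in place of $r$ in the canonical arrangement. There are at most $3N^2$ new edges, so the cost is at most $B+6N^4$.

Conversely, take any arrangement of the new graph. Consider a gap with $l$ terminals on its left. If every row crosses the gap, then at least $N$ new edges cross it. Otherwise some row lies entirely on one side, and the column of every terminal on the other side crosses the gap. In both cases at least $\min(l,N-l)$ new edges cross it.

Now remove the grid and put $r$ at the position of a median terminal. Exactly $\min(l,N-l)$ edges at $r$ cross that gap. We have thus obtained a placement of $G_0$ of no greater cost. In a no-instance its cost is at least $B+M-N>B+6N^4$.

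**(c)** First modify the HALVING instance. For every element $e$, add a new element $\bar e$ and put two consecutive copies of $\{e,\bar e\}$ at the front of the list. This preserves the answer. Define $N$, $M$ and $G_0$ for the new instance.

In each leg, move the edge that joins $r$ to the end of the penultimate job so that it joins $r$ to the end of the last job. Add a vertex $r'$ adjacent to the first vertex of every leg. Each leg together with $r$ and $r'$ is series-parallel with terminals $r,r'$. The whole graph is the parallel composition of these graphs.

Let $P$ be the total size of the last jobs. In the canonical arrangement the last two jobs of each leg are adjacent blocks, so moving the edges raises the cost to $B+P$. Insert $r'$ next to $r$, and move the first vertices of the legs to the innermost positions on their respective sides. The legs remain monotone, and the cost is at most $B+P+2N^2$.

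For the lower bound, ignore $r'$. For a penultimate job $j$ with last job $j^*$, enlarge $I_j$ to contain $P_{j^*}$. Inequality (2) still holds, since the face of $j$ now contains $P_{j^*}$. Suppose $j^*\in J_c$.

- If $j\notin J_c$, then $t_{j^*}\in I_j$ is an incidence not counted in (4).
- If $j\in J_c$, then both $t_{j^*}\in I_j$ and $t_j\in I_{j^*}$ hold. At most one of these was counted, and neither was counted if the jobs are on opposite sides.

So $D_c$ is at least the number of last jobs in $J_c$, and equality implies $(*_c)$. By (1) and (3), a no-instance costs at least $B+P+M-N>B+P+2N^2$.

**(d)** Contract each $P_j$ in $G_0$ to the single vertex $u_j$, keeping parallel edges. Subdivide once the edge from $r$ to the start of each leg. Call the resulting simple graph the *skeleton*. Attach $p_j$ leaves to each $u_j$, and $2M$ leaves to $r$.

The graph is outerplanar. Each leg has at most three centres $u_j$. Deleting $r$, and then the second centre of each leg that has one, leaves stars and isolated vertices. So the treedepth is at most 4.

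A star with $2\rho$ leaves costs at least $\rho(\rho+1)$. Let $A$ be the sum of these bounds over the $N+1$ attached stars. Put
$$B'=B+NM-\tfrac12\sum_jp_j,\qquad F=B'+2N^2.$$
The threshold is $A+F$. Since $B\le MN^3/4$, we have $F\le MN^3$.

In a yes-instance, arrange the stars as blocks in canonical order, with each centre in the middle of its block. Put the subdivision vertices next to the root's block, on the sides of their legs. The stars cost $A$, and the skeleton costs $\sum_j|x(u_j)-x(r)|\le B'+2N^2$.

Conversely, suppose an arrangement costs at most $A+F$. The *window* of a star with $2\rho$ leaves consists of the $2\rho+1$ integers within distance $\rho$ of its centre. The cost of the star exceeds $\rho(\rho+1)$ by at least the sum of the distances from its leaves to its window. To see this, move the outside leaves to the window positions not used by that star.

If two windows share $y>0$ points, at least $y$ leaves of the two stars lie outside their union. The distances from these leaves to the union sum to at least $y^2/4$. Hence $y\le2\sqrt F\le8N^5<M$. In particular, no window contains another. Centres with window radii $\rho,\rho'$ are therefore at distance at least $\rho+\rho'-8N^5$.

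Call $j$ left or right according to the position of $u_j$ relative to $r$. Summing over consecutive centres gives
$$|x(u_j)-x(r)|\ge M+\frac{p_j}2+\sum_{i:\ u_i\text{ between }r\text{ and }u_j}p_i-8N^6 .$$
Let $l_c$ be the number of left jobs in $J_c$. Summing over $j$ and using (1) and (4),
$$\sum_j|x(u_j)-x(r)|\ge B'-\frac M2+M\sum_c(l_c-\nu_c)^2.$$
The face argument for (2) shows that the skeleton costs at least the left-hand side. It costs at least $M$ more if some leg has centres on both sides, because every centre $u_j$ is at distance at least $M$ from $r$. In a no-instance the skeleton would therefore cost at least $B'+M/2>F$, a contradiction. ∎

## 3. The lower bound on the exponent: proof of Theorem 5

Fix an integer $\lambda\ge2$. Choose an integer $K\ge6$ such that
$$\sum_{u>(K-3)/2}16u^2\,2^{-(u-1)/\lambda}\le\tfrac12. \tag{5}$$
The sum is $O(\lambda^3\,2^{-K/(4\lambda)})$, so $K=O(\lambda\log\lambda)$ suffices.

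**Construction.** Take a HALVING instance with $z_0$ sets and at most three occurrences per element. Add a mirror copy $\bar e$ of each element and a mirror copy $\bar C$ of each set. List all pairs $\{e,\bar e\}$ first, and then each original set followed immediately by its mirror. This gives an equivalent instance $C_1,\dots,C_z$ with $z\le6z_0$.

Build the legs with $g_c=M2^{\lfloor(z-c)/\lambda\rfloor}$, where $M$ is chosen below. Instead of a common root, give each pair of legs $e,\bar e$ its own root $r_e$. Order the roots, and join consecutive roots by $K$ paths of length two. The roots and these paths form the *spine*.

Every block of the graph is outerplanar or $K_{2,K}$, so the treewidth is at most 2. The degree is at most $2K+8$. Listing each root, then its two legs, then the next $K$ subdivision vertices shows that the cutwidth is at most $K+8$.

Let the spine have $s$ vertices. Put $F=(2s+N)s$ and $M=2(F+N+K)+1$. In a yes-instance, inserting the spine in place of $r$ in the canonical arrangement gives cost at most $B+F$.

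**No-instances.** Take any arrangement. Define $I_j$ as before, using the root of the leg of $j$. Let $I_0$ be the smallest interval containing all roots. The spine costs at least $K|I_0|$. Include $K$ copies of $I_0$ when defining depth, $t_j$, $q_j$ and $D_c$. As in (3),
$$\operatorname{cost}\ge B-N-K+\sum_cg_cD_c. \tag{6}$$

Call $j$ *left*, *middle* or *right* according to whether $t_j$ lies before, in or after $I_0$. If $J_c$ has no middle job, the proof of Lemma 7 shows that $D_c\ge0$ and that equality implies $(*_c)$. Since this is a no-instance, there is a first index $b$ such that $J_b$ has a middle job or $D_b\ne0$.

We claim that every point of $I_0$ has depth at least $K+\nu_{b-1}-2$. All but at most four jobs of $J_{b-1}$ form mirror pairs, where each set $\{e,\bar e\}$ is its own mirror. Consider such a pair, in legs $e$ and $\bar e$. The last jobs of these legs come from the set $\{e,\bar e\}$, whose index is less than $b$. Since $(*_c)$ holds for all $c<b$, the two jobs of the pair are on opposite sides. Both of their intervals contain the position of $r_e$, so together they cover $I_0$. This proves the claim.

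Let $c=b+u-1$ with $u\ge1$, and suppose $J_c$ has $\mu$ middle jobs. Then $\mu\le4u$ and $\nu_c-\nu_{b-1}\le2u$. By the count in (4), the left and right jobs contribute at least
$$(\nu_c-\mu/2)(\nu_c-\mu/2+1)\ge\nu_c(\nu_c+1)-\mu(\nu_c+1)$$
to $\sum_{j\in J_c}q_j$. Adding the middle jobs and using the claim gives
$$D_c\ge\mu(K-3-2u).$$

It follows that $D_b\ge1$: either $\mu>0$, or $D_b$ is a nonzero nonnegative integer. It also follows that $D_c\ge0$ for $u\le(K-3)/2$, and that always $D_c\ge-8u^2$. Since $g_c\le2\cdot2^{-(u-1)/\lambda}g_b$, inequality (5) yields
$$\sum_cg_cD_c\ge g_b/2\ge M/2.$$
By (6), the cost exceeds $B+F$.

**Running time.** For a fixed large $\Delta$, choose $\lambda=\Theta(\Delta/\log\Delta)$ with $2K+8\le\Delta$. The graph has size at most $2^{6z_0/\lambda}\operatorname{poly}(z_0)$ and can be built within such a time bound. An $O(n^{\gamma\Delta/\log\Delta})$ algorithm would solve HALVING in time $2^{O(\gamma+1/\lambda)z_0}\operatorname{poly}(z_0)$. For small $\gamma$ and large $\Delta$, this contradicts ETH. ∎

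## 4. Optimal arrangements have logarithmic width

Write $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and put $f(S)=e(S,V\setminus S)$. An arrangement $v_1,\dots,v_n$ has prefixes $S_i=\{v_1,\dots,v_i\}$ and cost $\sum_if(S_i)$. We use the identity
$$f(P)+f(Q)=f(P\cap Q)+f(P\cup Q)+2e(P\setminus Q,Q\setminus P). \tag{7}$$
Put $\kappa=\Delta(w+1)$.

**Lemma 8.** In time $n^{O(w)}$ one can find a rooted binary tree $\mathcal T$ with leaf set $V$ and the following property. For each node, identified with its set $X$ of leaves, some set of at most $w+1$ vertices meets all edges between $X$ and $V\setminus X$. In particular, $f(X)\le\kappa$.

*Proof.* A tree decomposition of width $w$ can be found in time $n^{O(w)}$ [ACP87]. Root it, and attach each vertex as a leaf to its topmost bag. Discard branches with no such leaves, suppress nodes with one child, and make the tree binary arbitrarily.

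Each resulting set $X$ consists of some leaves attached to one bag, together with the leaves of some child subtrees of that bag. Let $uv$ be an edge with $u\in X$ and $v\notin X$. If $u$ is attached to the bag, it belongs to the bag. Otherwise $v$ occurs in the child subtree containing $u$ but has its topmost bag outside that subtree, so $v$ belongs to the bag. ∎

For any $U\subseteq V$ with $|U|\ge2$, some node of $\mathcal T$ contains between one third and two thirds of $U$. Indeed, take a lowest node containing more than two thirds of $U$, and choose its child with the larger share.

Fix an optimal arrangement, indices $a<b$, and a set $T$ with $S_a\subseteq T\subseteq S_b$. Reorder $v_{a+1},\dots,v_b$ so that the members of $T$ come first, preserving the order within both parts. The new prefix ending at $v_i$ is
$$N_i=\begin{cases}S_i\cap T&\text{if }v_i\in T,\\ S_i\cup T&\text{if }v_i\notin T.\end{cases}$$
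Let $O_i$ be the other of these two sets.

Let $\varphi(S)=f(S)-\ell(|S|)$, where $\ell$ is any affine function. The sizes $|N_i|$ run through $a+1,\dots,b$, so optimality gives $\sum\varphi(N_i)\ge\sum\varphi(S_i)$. By (7), $\varphi(N_i)+\varphi(O_i)\le\varphi(S_i)+\varphi(T)$. Therefore
$$\sum_{i=a+1}^b\varphi(O_i)\le(b-a)\,\varphi(T). \tag{8}$$

**Lemma 9.** If $\varphi(S_i)\ge0$ for all $a\le i\le b$, then $\varphi(T)\ge0$ whenever $S_a\subseteq T\subseteq S_b$.

*Proof.* Suppose that a minimizing $T$ has $\varphi(T)<0$. Then (8) forces $\varphi(O_i)=\varphi(T)$ for every $i$. Since $T\ne S_b$, there is a first $i\in(a,b]$ with $v_i\notin T$. For this index $O_i=S_{i-1}$, a contradiction. ∎

**Proof of Theorem 2.** Fix an index $t$. For $0\le h<f(S_t)$, define
$$a(h)=\max\{i<t:f(S_i)\le h\},\qquad b(h)=\min\{i>t:f(S_i)\le h\}.$$
Put $H=64\kappa$. We show that whenever $h+H<f(S_t)$,
$$b(h+H)-a(h+H)\le\tfrac{17}{18}\bigl(b(h)-a(h)\bigr). \tag{9}$$
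These differences lie between 2 and $n$. Iterating (9) therefore gives
$$f(S_t)\le W:=\lceil 64\kappa(1+\log_{18/17}n)\rceil,$$
which proves the theorem.

Write $a=a(h)$, $b=b(h)$ and $L=t-a$. Reversing the arrangement if necessary, assume $b-a\le2L$. Consecutive values of $f(S_i)$ differ by at most $\Delta$, so $L>64$. It suffices to prove $a(h+H)\ge a+L/9$. Suppose this fails.

Put $\varphi=f-(h-\Delta)$. Then $\varphi(S_i)\ge0$ for $a\le i\le b$, and $\varphi(S_i)>H$ for $a+L/9\le i\le t$. Two applications of Lemma 9 give
$$\varphi(S)\ge0\qquad(S_a\subseteq S\subseteq S_b), \tag{10}$$
$$\varphi(S)\ge H\left(\frac{|S|-a}L-\frac19\right)\qquad(S_a\subseteq S\subseteq S_t). \tag{11}$$

Let $U=S_t\setminus S_a$. Using a node of $\mathcal T$, partition $S_b\setminus S_a$ into $X$ and $Y$ so that $e(X,Y)\le\kappa$ and each part contains at least a third of $U$. By (7),
$$f(S_a\cup X)+f(S_a\cup Y)\le2h+2\kappa.$$
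We may therefore assume that $T=S_a\cup X$ has $\varphi(T)\le\kappa+\Delta\le2\kappa$. By (8) and (10),
$$\sum_{v_i\in U}\varphi(O_i)\le4\kappa L. \tag{12}$$

We now bound this sum from below. If $v_i\in Y\cap U$, then $O_i=S_a\cup(X\cap S_i)$. If $v_i\in X\cap U$, then $O_i=T\cup Y'$ with $Y'=Y\cap S_i$, and (7) gives
$$\varphi(O_i)=\varphi(S_a\cup Y')+\varphi(T)-\varphi(S_a)-2e(X,Y')\ge\varphi(S_a\cup Y')-3\kappa.$$
Here we used $\varphi(T)\ge0$ and $\varphi(S_a)\le\Delta\le\kappa$.

Let $\sigma_i$ count the vertices of $U$ that precede $v_i$ and lie in the opposite part. In both cases, (11) yields $\varphi(O_i)\ge H(\sigma_i/L-1/9)-3\kappa$. Also $\sum\sigma_i=|X\cap U|\,|Y\cap U|\ge2L^2/9$. Hence
$$\sum_{v_i\in U}\varphi(O_i)\ge\frac{HL}9-3\kappa L>4\kappa L,$$
contradicting (12). ∎

## 5. The algorithm: proof of Theorem 3

Enumerating all cuts with at most $W$ edges would give only quasi-polynomial time. Instead we use dynamic programming on $\mathcal T$. The states record cut sizes but not the lengths of the blocks between the cuts.

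### 5.1 Signatures

For an arrangement, let $d(v)$ be the number of later neighbours of $v$ minus the number of earlier neighbours. Put $d(R)=\sum_{v\in R}d(v)$. Then $f(S)=d(S)$ for every prefix $S$, and
$$\operatorname{cost}=\sum_i(n+1-i)\,d(v_i). \tag{13}$$

Let $X$ be a node of $\mathcal T$. Split the arrangement into *runs* $R_1,\dots,R_s$: maximal consecutive blocks lying entirely inside or entirely outside $X$. The *boundary vertices* of $X$ are the at most $2\kappa$ ends of edges between $X$ and $V\setminus X$. The *$X$-signature* of the arrangement records:

1. the number $s$ of runs, and whether $R_1\subseteq X$;
2. the heights $h_i=f(R_1\cup\dots\cup R_i)$ for $0\le i\le s$;
3. for each boundary vertex, the index of its run.

Order $V$ by the left-to-right order $\prec$ of the leaves of $\mathcal T$. Every node is an interval of $\prec$. Let $\pi^*$ be the lexicographically first optimal arrangement with respect to $\prec$.

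**Lemma 10.** For each node $X$, one can list in time $n^{O(w\kappa)}$ a set of signatures, each with $O(wW)$ runs, that includes the $X$-signature of $\pi^*$.

*Proof.* Break the sequence of runs of $\pi^*$ wherever two consecutive runs are joined by an edge. One of those two runs contains one of the $w+1$ vertices from Lemma 8. We therefore obtain at most $2w+3$ stretches.

Let $R,R'$ be consecutive runs in one stretch. Swapping them changes no value $d(v)$. By (13), it changes the cost by $|R|d(R')-|R'|d(R)$. Optimality implies
$$d(R)/|R|\le d(R')/|R'|.$$
So within a stretch, the increments $h_i-h_{i-1}=d(R_i)$ are first negative, then zero, then positive. Any of these three parts may be empty.

A stretch has at most three zero increments. Otherwise it has three consecutive runs with $d=0$ that lie inside, outside and inside $X$, in that order. Either adjacent pair can be swapped at no cost. By lexicographic minimality, their first vertices satisfy $x\prec y\prec x'$. This is impossible, because $X$ is an interval containing $x$ and $x'$ but not $y$.

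By Theorem 2, all heights lie in $\{0,\dots,W\}$. The heights of a stretch are thus specified by two subsets of this set and a number at most 3. This gives $2^{O(wW)}=n^{O(w\kappa)}$ height sequences, each of length $O(wW)$. Item 3 has at most $n^{2\kappa}$ possibilities. ∎

### 5.2 Replacement

A *layout* of $X$ is a sequence of nonempty ordered lists that partition $X$. We regard the lists as the runs inside $X$.

Suppose a layout $\Lambda$ has the number of lists prescribed by a signature $\sigma$, and places the boundary vertices lying in $X$ in their prescribed runs. Then $\Lambda$ and $\sigma$ determine $d(v)$ for all $v\in X$. We say that $\Lambda$ *fits* $\sigma$ if, in addition, $d(R_i)=h_i-h_{i-1}$ for every run inside $X$. In that case define
$$c(\Lambda,\sigma)=\sum_{R_i\subseteq X}\ \sum_{v\in R_i}\Bigl(h_{i-1}+\sum_{u\in R_i,\ u\text{ not after }v}d(u)\Bigr).$$
Fitting can be tested, and $c$ computed, in polynomial time.

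The *contribution* of a vertex to an arrangement is the value of $f$ on the prefix ending at that vertex. If $\Lambda$ and $\sigma$ come from an arrangement, then $c(\Lambda,\sigma)$ is the total contribution of $X$.

**Lemma 11.** Take an arrangement with $X$-signature $\sigma$, and replace its runs inside $X$ by the lists of a layout that fits $\sigma$. This preserves the contribution of every vertex outside $X$. It also preserves the $X'$-signature for every node $X'$ that contains $X$ or is disjoint from $X$.

*Proof.* Boundary vertices stay in their runs, so $d(v)$ is unchanged for $v\notin X$. The total of $d$ on each run inside $X$ is also unchanged. Hence the cut size is unchanged at every gap that is not in the interior of such a run. This proves the first assertion.

Every run inside $X$ lies within a single run for $X'$. So the pattern of runs for $X'$ and their heights are preserved. A boundary vertex of $X'$ that lies in $X$ is also a boundary vertex of $X$, and hence stays in its run. ∎

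### 5.3 The dynamic program

Process $\mathcal T$ from the leaves upwards. At each node $X$, generate *candidate* layouts as follows.

- At a leaf, take the unique layout.
- At a node with children $X_1,X_2$, take every pair of layouts stored at the children. Interleave their lists in every order-preserving way. Then concatenate consecutive groups of lists in every possible way.

For each signature $\sigma$ listed by Lemma 10, store a fitting candidate that minimizes $c(\cdot,\sigma)$, if there is one. Each pair of stored layouts produces $2^{O(wW)}$ candidates. The total time is therefore $n^{O(w\kappa)}=n^{O(\Delta w^2)}$.

We claim that at every node $X$ a layout is stored for the $X$-signature of $\pi^*$, and that its value is at most the contribution of $X$ to $\pi^*$. This is clear at leaves.

At an internal node, start with $\pi^*$ and substitute the layout given by the claim for $X_1$. By Lemma 11, the $X_2$-signature is unchanged, so we can next substitute the layout given by the claim for $X_2$. Neither step increases the cost. Neither changes the $X$-signature or any contribution outside $X$. So the contribution of $X$ has not increased. The resulting layout of $X$ is a candidate and fits the required signature, which proves the claim.

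At the root there is a single run, and $c$ is the cost of the arrangement. The stored layout is therefore optimal. ∎

## 6. Above the guaranteed value: proof of Theorem 6

The quantity $\operatorname{ola}(G)-m$ is nonnegative and additive over components. We may thus assume that $G$ is connected and that $k\ge1$.

We construct a family $\mathcal F$ of $2^{O(\sqrt k)}n^{O(1)}$ vertex sets containing every prefix of every arrangement of cost at most $m+k$. We then find a shortest path from $\emptyset$ to $V$ in $\mathcal F$, where each step adds one vertex and entering $S$ costs $f(S)$. Every such path is an arrangement of the same cost, so this solves the problem.

**Describing a cut.** Suppose $A\subseteq S\subseteq B$, the sets $A$ and $B$ are known, and $0<f(S)\le h$. Let $U$ consist of the ends of cut edges of $S$ that lie in $B\setminus A$. Then $|U|\le2h$. We can recover $S$ from $U$ and $U\cap S$. Indeed, every other vertex of $B\setminus A$ is on the same side as all its neighbours. By connectivity, the sides propagate from the nonempty set $U\cup A\cup(V\setminus B)$. The only sets with $f(S)=0$ are $\emptyset$ and $V$.

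**Large cuts are rare.** Consider an arrangement of cost at most $m+k$. At most $n-1$ edges have length one, so $m\le n-1+k$. Hence
$$\sum_{i=1}^{n-1}\bigl(f(S_i)-1\bigr)\le2k.$$
All terms are nonnegative. So for each integer $h\ge1$, at most $2k/h$ indices satisfy $f(S_i)>h$.

Let $s$ be the least power of two with $s\ge\sqrt k$, and fix a prefix $S_t$. For $h=1,2,4,\dots,s$, let $A_h$ be the largest prefix contained in $S_t$ with $f(A_h)\le h$. Let $B_h$ be the smallest prefix containing $S_t$ with $f(B_h)\le h$. As $h$ grows, $A_h$ increases and $B_h$ decreases. Moreover,
$$|B_h\setminus A_h|\le2k/h+1\le4s^2/h.$$

**Enumeration.** There are $n^{O(1)}$ choices for $(A_1,B_1)$. Given $(A_h,B_h)$, each of $A_{2h}$ and $B_{2h}$ is described by at most $4h$ vertices of $B_h\setminus A_h$ and their sides. Using $\sum_{i\le y}\binom ui\le(eu/y)^y$ for $y\le u$, the number of choices for the pair is $(2es^2/h^2)^{O(h)}$.

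Multiplying over $h=s/2^i$ gives
$$\exp\Bigl(O\Bigl(\sum_{i\ge1}s\,2^{-i}\log(2e\,4^i)\Bigr)\Bigr)=2^{O(s)}$$
choices. Finally, $S_t$ is one of at most $2^{4s}$ sets between $A_s$ and $B_s$.

Enumerate all these choices, discarding pairs that violate the size bounds. This constructs $\mathcal F$ in time $2^{O(\sqrt k)}n^{O(1)}$. ∎

**Remark.** In linear time, the kernel of [GRSY07] either rejects a connected graph or reduces it to an equivalent one with at most $5k+2$ vertices, preserving $\operatorname{ola}(G)-m$ whenever this is at most $k$. A yes-instance has at most $k$ components that are not paths. Applying Theorem 6 to the kernels of these components gives total time $O(n+m)+2^{O(\sqrt k)}$.
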